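\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\title{Singularities of three-sided prudent polygons\\ by a positivity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A prudent polygon is a lattice walk which never steps towards a vertex it has visited and which ends next to its starting point. Schwerdtfeger described the singularities of the half-perimeter generating function of three-sided prudent polygons and deduced that it is not D-finite. We give a short, self-contained proof of his theorem. One identity between positive quantities yields a recurrence for the generating function, the convergence of the series involved and the non-cancellation of singularities. It shows that all of his candidate points are square root singularities.
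\end{abstract}

\section{Introduction}
No exact enumeration of self-avoiding walks or polygons on the square lattice is known \cite{MaSl}, and the generating functions are expected to be complicated. A power series in one variable is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients. The anisotropic generating function of self-avoiding polygons lacks the analogous property in two variables \cite{AR}. Solvable subclasses which are not D-finite are therefore of some interest.

The \emph{prudent walks} of Pr\'ea \cite{Pre} and Duchi \cite{Duc} supply such classes. These walks start at the origin, and none of their steps points towards a vertex visited before. The \emph{box} of a walk is the smallest lattice rectangle containing it. A prudent walk is \emph{three-sided} if each step ends on the left, top or right side of the current box, and each horizontal step ending on the bottom side enlarges the box. Bousquet-M\'elou \cite{Bou} enumerated these walks and proved that their generating function is not D-finite.

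\smallskip
A \emph{prudent polygon} (PP) \cite{GGJD,AJG} is a prudent walk of more than one step which ends at a neighbour of the origin. We close it by an edge back to the origin. A three-sided PP is \emph{generic} if the last step of the walk is $(1,1)\to(1,0)$. Up to reflection, all other three-sided PPs are bar graphs. Let $R(t,w)$ count generic PPs, with $t$ marking half-perimeter and $w$ marking width. This is the series $R(t,w,w)$ of Schwerdtfeger \cite{Sch}. His main result \cite[Theorem 4.4]{Sch} says that $R(t,1)$ has a unique dominant singularity $\sigma=0.2441\ldots$, of square root type, and is meromorphic in the disc of radius $\rho=0.2955\ldots$ slit along $[\sigma,\rho)$. Moreover, infinitely many points of an explicit sequence $(\sigma_N)$ on the slit are square root singularities, so that $R(t,1)$ is not D-finite.

The only proof known to us is the original one. Following \cite{Bou}, it solves an equation with two catalytic variables by iterating the kernel method, which gives an infinite sum of products of algebraic functions. It then controls the zeros of the denominators and proves that the sum converges, both in the slit disc and in a polydisc. Finally it compares the two sides of a cancellation condition as $N\to\infty$. Excluding cancellations is a familiar difficulty with solutions of this kind \cite{MeMi,MiRe}.

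\smallskip
In this paper we prove the theorem without analysing the infinite sum. We fix a real $t$ and the width of the polygon, and obtain the identity \eqref{key}, in which every term is positive. Convergence follows by dropping a term. The factor whose vanishing would cancel a singularity turns out to be a product of two positive numbers, see \eqref{second}. Hence \emph{every} $\sigma_N$ is singular, and the dominant singularity needs no separate treatment. The only complex estimate is in Lemma \ref{branch}. It excludes non-real branch points, a step which the statement about the slit disc requires and which is not spelled out in \cite{Sch}.

The decomposition into rows and bar graphs, the recurrence \eqref{iter} and the points $\sigma_N$ are due to Schwerdtfeger, and we derive them again below. The same decomposition was used for the enumeration by area in \cite{BFG}. Our derivation of \eqref{key} uses exponential harmonic functions, as in the classical ruin problem \cite[Chapter XIV]{Fel}. It may be viewed as the kernel method applied to one width at a time.

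\smallskip
\noindent
\textbf{Outline:} Section \ref{Equations} contains the combinatorial decompositions. In Section \ref{Solution} we prove the positive identity and recover the explicit solution. The main theorem is stated and proved in Section \ref{Analytic}.

\section{Functional equations}\label{Equations}
A \emph{bar graph} is a non-empty sequence of adjacent, non-empty columns of cells hanging from a common horizontal line. We call it a \emph{block} if its rightmost column is a single cell. Let $B(t,w)$ and $F(t,w)$ count bar graphs and blocks by half-perimeter and width, and put
\[
Y(t,w)=t+F(t,w).
\]
The first lemma is a form of the well-known equation for bar graphs \cite{BoBr,PrBr}.

\begin{lemma}\label{blocks}
The series $Y$ satisfies $(Y-t)(1-Y)=t(1-t)wY$.
\end{lemma}
\begin{proof}
A block is a cell, or a bar graph with a cell glued to its right, so $F=tw(t+B)$. The bar graphs without a column of height one are counted by $tB$. Any other bar graph, cut to the right of its last column of height one, splits into a block and a possibly empty bar graph of the former kind. Gluing lowers the half-perimeter by one, so $B=tB+F(1+B)$. This gives $t+B=(1-t)Y/(1-Y)$, which we insert into the first equation.
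\end{proof}

\noindent
Two geometric observations determine the shape of a three-sided PP.

\begin{lemma}\label{shape}
\begin{enumerate}
\item[(a)] Once the walk of a three-sided PP meets the line containing its last step, it runs along that line to its endpoint.
\item[(b)] If a left step of a three-sided walk enlarges the box, then no right step occurs until the top of the box has been raised. The same holds with left and right exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The last step does not point to the origin. We shall use only prudence and the fact that no step ends in the interior of the current box, so by symmetry we may take the last step to be $(1,1)\to(1,0)$. Let the final run of down steps start at $(1,h)$, and let $(1,h')$ be the first vertex of the walk on the line $x=1$. Prudence gives $h'\ge h$. Suppose $h'>h$. Before reaching $(1,h')$ the walk has visited some $(x_0,h)$ with $x_0\le0$. So $(1,h)$ cannot be entered from $(2,h)$. It is entered from $(0,h)$, and $x_0<0$ by self-avoidance. But then the step to $(0,h)$ ended in the interior of the box.

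(b) Let $[y_0,y_1]$ be the range of heights visited before the left step. Suppose that the next horizontal step is a right step, at a height $y\le y_1$. If $y\ge y_0$, it points to a visited vertex. If $y<y_0$, it ends on the bottom side without enlarging the box. Both are forbidden. So, unless the top is raised first, the next horizontal step is again a left step enlarging the box, and the argument repeats.
\end{proof}

\noindent
For $1\le i\le k$ let $v_{k,i}(t)$ count the generic PPs of width $k$ whose top row has length $i$. Define
\[
r_k=\sum_{i=1}^k v_{k,i},\qquad e_k=\sum_{i=1}^k t^{k-i}v_{k,i},\qquad E(t,w)=\sum_{k\ge1}e_kw^k,\qquad p_k=[w^k]\,F(1+E).
\]
Thus $R(t,w)=\sum_k r_kw^k$.

\begin{lemma}\label{rows}
With $M_{ij}=t^{1+\max(j-i,0)}$ we have
\begin{equation}\label{feq}
v_{k,j}=p_k\,\mathbf 1_{\{j=k\}}+\sum_{i=1}^k v_{k,i}M_{ij}\qquad(1\le j\le k).
\end{equation}
\end{lemma}
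\begin{proof}
Count the closing edge $(1,0)\to(0,0)$ as an initial left step. Then the half-perimeter is the number of left and up steps. By Lemma \ref{shape}(a), the walk stays in $x\le0$ until it steps onto the line $x=1$ at a positive height and descends. Cut it after each step which raises the top of the box.

By Lemma \ref{shape}(b), the first piece is a walk of left, up and down steps in $y\le0$, followed by an up step to height $1$. Together with the closing edge it is the lower and left boundary of a block.

Now let a piece end at $(1-i,h)$, with $h\ge1$, and let the left side of the box lie on $x=1-k$. Going right to $(1,h)$ and then down would complete a generic PP of width $k$ with top row of length $i$. Each vertical lattice line meeting the box contains a visited vertex below height $h$, so the walk cannot step down inside the box. It therefore runs horizontally, possibly for zero steps, and does one of three things.
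\begin{enumerate}
\item It leaves the box on the right and completes the PP just described.
\item It steps up from $(1-j,h)$, where $1\le j\le k$. This adds a row of length $j$ and has weight $M_{ij}$.
\item It reaches the left side after $k-i$ left steps and leaves the box there. By Lemma \ref{shape}(b) the remainder of the piece is again the lower and left boundary of a block. The weight is $t^{k-i}$ times that of the block, and the width grows by the width of the block.
\end{enumerate}
Conversely, every succession of such pieces is prudent and three-sided. Indeed, each step either enlarges the box, or runs along a newly created top or left side away from the vertices visited on it.

The PPs whose last piece comes from a block are thus counted by $F(1+E)$, and their top row has full width. They give the first term of \eqref{feq}. The others give the sum.
\end{proof}

\section{Solution by harmonic functions}\label{Solution}
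Solving the equation of Lemma \ref{blocks} with $Y(t,0)=t$ gives
\begin{equation}\label{Y}
Y(t,w)=\frac{1+t-t(1-t)w-\sqrt{D(t,w)}}{2},
\end{equation}
where, with $t=s^2$, the discriminant factors as
\begin{equation}\label{D}
D(t,w)=(1-t)^2\left(1-tw\,\frac{1+s}{1-s}\right)\left(1-tw\,\frac{1-s}{1+s}\right).
\end{equation}
Fix $0<t<1$. The coefficient of $w^k$ in $Y$ is finite, as there are at most $m^k$ blocks of width $k$ and half-perimeter $m$. The right-hand side of \eqref{Y} is analytic for $|w|<u(t)$, where
\[
u(t)=\frac1t\cdot\frac{1-\sqrt t}{1+\sqrt t},
\]
and tends to $\sqrt t$ as $w\uparrow u(t)$. Since the coefficients are non-negative, the series $Y$ converges up to this point, and
\begin{equation}\label{Ybound}
Y(t,w)\le Y(t,u(t))=\sqrt t\qquad(0\le w\le u(t)).
\end{equation}

The function $u$ is strictly decreasing and $u(1/4)>1>u(1/3)$. Define $\rho\in(1/4,1/3)$ by $u(\rho)=1$. It is the smallest positive zero of
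\[
D(t,1)=(1+t^2)^2-4t=(1-t)(1-3t-t^2-t^3).
\]
The series
\[
q=\frac{Y(t,1)}{t}=\frac{1+t^2-\sqrt{(1+t^2)^2-4t}}{2t}=1+t+\cdots\qquad\text{and}\qquad\lambda=tq^2
\]
have non-negative coefficients. By \eqref{Ybound} they converge at $\rho$, with $q(\rho)=1/\sqrt\rho$ and $\lambda(\rho)=1$. In particular $|\lambda|<1$ for $|t|<\rho$.

By Lemma \ref{blocks}, $q$ is a root of
\begin{equation}\label{kernel}
(z-1)(1-tz)=t(1-t)z,\qquad\text{that is,}\qquad tz+1/z=1+t^2.
\end{equation}
The other root is $1/(tq)$. Let $a$ and $b$ be the values of $(1-tz)/(1-t)$ at these two roots:
\[
a=\frac{1-tq}{1-t},\qquad b=\frac{1-1/q}{1-t}=1+t-a.
\]
Both are analytic in $|t|<\rho$. For $0<t<\rho$ we have $t<tq<1/q<1$, and therefore
\begin{equation}\label{ab}
0<b<a<1,\qquad a>\frac{1+t}2>\sqrt t.
\end{equation}
The following proposition is the heart of the proof.

\begin{prop}\label{positive}
Let $0<t<\rho$ and $0\le w\le u(t)$. Then the series $E=E(t,w)$, $R(t,w/q)$ and $R(t,tqw)$ converge, and with $Y=Y(t,w)$ we have
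\begin{align}
a\bigl(1+R(t,w/q)\bigr)-1&=(Y-b)(1+E),\label{first}\\
1-b\bigl(1+R(t,tqw)\bigr)&=(a-Y)(1+E)>0.\label{second}
\end{align}
\end{prop}
\begin{proof}
Let $(z,c)$ be either $(q,a)$ or $(1/(tq),b)$. By \eqref{kernel} we have $tz/(z-1)=c$ and $t^2z/(1-tz)=1-c$. Summing two geometric progressions gives
\begin{equation}\label{harmonic}
\begin{split}
\sum_{j=1}^kM_{ij}z^j&=\frac{tz}{z-1}\,(z^i-1)+\frac{t^2z}{1-tz}\,(z^i-t^{k-i}z^k)\\
&=z^i-c-(1-c)\,t^{k-i}z^k.
\end{split}
\end{equation}
So the positive $k\times k$ matrix $M$ strictly decreases each entry of the positive vector $(z^j)_j$, and $\sum_nM^n$ converges. By \eqref{feq} we have $v_{k,j}=p_k\sum_{n\ge0}(M^n)_{kj}$, and $p_k$ involves only $e_1,\ldots,e_{k-1}$. By induction on $k$, all $v_{k,j}(t)$ are finite.

Multiply \eqref{feq} by $z^j$, sum over $j$ and use \eqref{harmonic}. The sum $\sum_jv_{k,j}z^j$ cancels, leaving
\begin{equation}\label{key}
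p_k=c\,z^{-k}r_k+(1-c)\,e_k.
\end{equation}
All terms here are positive. In particular $(1-b)e_k\le p_k$, so every partial sum $S$ of $\sum_ke_kw^k$ satisfies $(1-b)S\le F(1+S)$. This reads $(a-Y)S\le F$. By \eqref{Ybound} and \eqref{ab} we have $a-Y>0$, and hence $E$ converges.

Now multiply \eqref{key} by $w^k$ and sum over $k$. We find that $R(t,w/z)$ converges and that $F(1+E)=cR(t,w/z)+(1-c)E$. Equivalently,
\[
c\bigl(1+R(t,w/z)\bigr)-1=(F+c-1)(1+E).
\]
Since $F+a-1=Y-b$ and $F+b-1=Y-a$, the two choices of $(z,c)$ give \eqref{first} and \eqref{second}.
\end{proof}

\noindent
\textbf{Remark.} The next two facts are not needed for the main theorem.

\noindent
\textit{i)} Eliminating $E$ and replacing $w$ by $qw$ gives the recurrence of \cite{Sch},
\begin{equation}\label{iter}
R(t,w)=L(w)+K(w)R(t,\lambda w),
\end{equation}
where
\[
K(w)=\frac ba\cdot\frac{b-Y(t,qw)}{a-Y(t,qw)},\qquad L(w)=\frac{a-b}a\cdot\frac{Y(t,qw)-t}{a-Y(t,qw)}.
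\]
It holds for all small positive $t$ and $w$, hence for formal power series. As $K=O(t)$, iteration yields the explicit solution \cite[Theorem 3.3]{Sch},
\[
R(t,w)=\sum_{k\ge0}L(\lambda^kw)\prod_{j=0}^{k-1}K(\lambda^jw).
\]
\textit{ii)} Lemma \ref{shape} also identifies the remaining three-sided PPs. None ends at $(0,-1)$, since by (a) its last step would run along the bottom side without enlarging the box. If the last step is $(-1,1)\to(0,1)$, then by (a) and (b) the PP is an arbitrary bar graph. If it is $(1,-1)\to(1,0)$, the walk stays in $x\le0$ until it steps right from some $(0,-h)$ with $h\ge1$. By the proof of Lemma \ref{rows} it can reach that vertex only by going straight down, so the PP is a single column. Including mirror images, all three-sided PPs are counted by
\[
PP_3(t)=2\left(\frac{t^2}{1-t}+B(t,1)+R(t,1)\right)=6t^2+10t^3+24t^4+66t^5+\cdots,
\]
where $B(t,1)=q-1-t$ is analytic in $|t|<\rho$.

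\section{Analytic properties of the generating function}\label{Analytic}
We shall apply Proposition \ref{positive} with $w=q\lambda^N$. The first lemma describes the values of $t$ for which this is allowed.

\begin{lemma}\label{sigmas}
For each $N\ge0$ the equation $q\lambda^N=u(t)$ has a unique solution $\sigma_N$ in $(0,\rho)$, and $q\lambda^N\le u(t)$ for $0<t\le\sigma_N$. The sequence $(\sigma_N)$ increases strictly to $\rho$. Its first term is $\sigma:=\sigma_0=\tau^2$, where $\tau$ is the positive root of $s^5+2s^2+3s-2$.
\end{lemma}
\begin{proof}
On $(0,\rho]$ the function $q\lambda^N$ increases to $1/\sqrt\rho>1$, while $u$ decreases from $\infty$ to $1$. For fixed $t\in(0,\rho)$, the sequence $q\lambda^N$ decreases strictly to $0$. This proves all claims but the last. For that one, put $z=u(s^2)$ and $t=s^2$ in \eqref{kernel}, which becomes $s(s^5+2s^2+3s-2)=0$.
\end{proof}

\noindent
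We say that a function has a \emph{square root singularity} at $t_0>0$ if, for $t$ near $t_0$ in the upper half-plane, it is a convergent power series in $\varepsilon=\sqrt{1-t/t_0}$ with non-zero linear term. For our functions the expansion in the lower half-plane follows by conjugation. Here is the main result.

\begin{theorem}\label{main}
The series $R(t,1)$ has radius of convergence $\sigma$, and $\sigma$ is its only singularity on the circle $|t|=\sigma$. It continues meromorphically to the slit disc
\[
D_{\sigma,\rho}=\{|t|<\rho\}\setminus[\sigma,\rho),
\]
and has a square root singularity at $\sigma_N$ for every $N\ge0$. In particular, it is not D-finite.
\end{theorem}

\noindent
\textbf{Remark.} By Remark \textit{ii)} of Section \ref{Solution}, the same statements hold for $PP_3(t)$.

\smallskip
For the proof we need to know that the series $Y_N(t):=Y(t,q\lambda^N)$ has only one branch point in the disc $|t|<\rho$.

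\begin{lemma}\label{branch}
For each $N\ge0$ we have
\[
Y_N(t)=c_N(t)-d_N(t)\sqrt{1-t/\sigma_N},
\]
where $c_N$ and $d_N$ are analytic in $|t|<\rho$ and real for real $t$, and $d_N$ has no zero in this disc.
\end{lemma}
\begin{proof}
By \eqref{Y} it suffices to show that the only zero of $D(t,q\lambda^N)$ in the disc is a simple one at $\sigma_N$. For then $D(t,q\lambda^N)/(1-t/\sigma_N)$ is analytic, zero-free and positive for real $t$, and we let $2d_N$ be its square root with value $1$ at $0$.

For $|s|<\sqrt\rho$ and $t=s^2$ put
\[
n=2N+1,\qquad\mu=sq,\qquad g(s)=s\,\frac{1+s}{1-s},\qquad\Phi(s)=\mu^ng(s).
\]
By \eqref{D} we have $D(t,q\lambda^N)=(1-t)^2(1-\Phi(s))(1-\Phi(-s))$. The series $\Phi$ has non-negative coefficients and equals $q\lambda^N/u(t)$ for $s>0$. So $\sqrt{\sigma_N}$ is the only positive solution of $\Phi(s)=1$, and it is simple. We show that there are no other solutions.

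Let $s=\xi+i\eta$ be a solution. Since $|\mu|^2=|\lambda|<1$, we have $|g(s)|>1$. Hence $|1+s|>|1-s|$, that is, $\xi>0$. Suppose that $s$ is not real. By conjugation we may assume $\eta>0$. Write $\mu=e^{-\delta+i\theta}$ with $\delta>0$ and $|\theta|\le\pi$. Equation \eqref{kernel} gives
\begin{equation}\label{mu}
\mu+1/\mu=1/s+s^3,
\end{equation}
whose real and imaginary parts are
\[
2\cosh\delta\cos\theta=\xi\left(|s|^{-2}+\xi^2-3\eta^2\right),\qquad
2\sinh\delta\sin\theta=\eta\left(|s|^{-2}-3\xi^2+\eta^2\right).
\]
Both brackets exceed $2$, because $|s|^2<1/3$. Therefore $0<\theta<\pi/2$ and $\eta<\sinh\delta$. Next take squared moduli in \eqref{mu}. As $(1+|t|^2)^2>4|t|$ for $|t|<\rho$, we get
\[
4\left(\sinh^2\delta+\cos^2\theta\right)=\frac{|1+t^2|^2}{|t|}=\frac{(1+|t|^2)^2-16\xi^2\eta^2}{|t|}>4-16\eta^2.
\]
Thus $\sin^2\theta<\sinh^2\delta+4\eta^2<5\sinh^2\delta$. Moreover $e^{n\delta}=|g(s)|<g(\sqrt\rho)=1/\sqrt\rho<2$, so $n\sinh\delta\le\sinh n\delta<3/4$. Together these give
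\[
0<n\theta\le\frac\pi2\,n\sin\theta<\frac{3\sqrt5}{8}\,\pi<\pi.
\]
Both $s$ and $(1+s)/(1-s)$ lie in the open first quadrant. Hence $\Phi(s)$ has an argument strictly between $0$ and $2\pi$, contradicting $\Phi(s)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $R_N(t)=R(t,\lambda^N)$, so that $R_0=R(t,1)$. These power series have non-negative coefficients. By Proposition \ref{positive} with $w=q\lambda^N$, the series $R_N$ converges at $\sigma_N$, and so it is analytic and bounded in $|t|<\sigma_N$. The same proposition gives, for $0<t\le\sigma_N$,
\begin{equation}\label{step}
a(1+R_N)=1+\frac{Y_N-b}{a-Y_N}\,G_N,\qquad\text{where}\quad G_N:=1-b(1+R_{N+1})>0.
\end{equation}

\smallskip
\noindent
\emph{Continuation.} By Lemma \ref{branch} every $Y_N$ is analytic in $D_{\sigma,\rho}$. Neither $a$ nor $a-Y_N$ vanishes identically, as both equal $1$ at $t=0$. Start from $R_m$ and apply the equation in \eqref{step} for $N=m-1,\ldots,0$. This continues $R_{m-1},\ldots,R_0$ meromorphically to $D_{\sigma,\rho}\cap\{|t|<\sigma_m\}$. Since $\sigma_m\to\rho$, the function $R_0$ is meromorphic in $D_{\sigma,\rho}$. It is bounded in $|t|<\sigma$, so it has no pole on $|t|=\sigma$. Hence it is analytic at every point of that circle other than $\sigma$.

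\smallskip
\noindent
\emph{Singularities.} Fix $N$ and put $\varepsilon=\sqrt{1-t/\sigma_N}$. Since $\sigma_N<\sigma_{N+1}$, the function $G_N$ is analytic at $\sigma_N$, as are $a$, $b$, $c_N$ and $d_N$. These five functions are therefore power series in $\varepsilon^2$. Also $Y_N(\sigma_N)=\sqrt{\sigma_N}<a(\sigma_N)$. By \eqref{step} and Lemma \ref{branch}, $R_N$ is a convergent power series in $\varepsilon$ with linear coefficient
\[
-\left.\frac{(a-b)\,d_N\,G_N}{a\,(a-\sqrt t\,)^2}\right|_{t=\sigma_N}.
\]
This is non-zero because $a>b$ and $G_N(\sigma_N)>0$. So $R_N$ has a square root singularity at $\sigma_N$.

Now let $j<N$. By Lemma \ref{branch}, $Y_j$ continues analytically from the upper half-plane to a neighbourhood of $\sigma_N$. Its value at $\sigma_N$ is not real, since $\sigma_N>\sigma_j$. As $a$ and $b$ are real there, the factor $(Y_j-b)/(a-Y_j)$ is analytic and non-zero at $\sigma_N$. Thus \eqref{step} expresses $R_j$ as an affine function of $R_{j+1}$, whose coefficients are analytic at $\sigma_N$ and whose slope does not vanish there. The square root singularity therefore passes from $R_N$ to $R_{N-1},\ldots,R_0$. The case $N=0$ shows that the radius of convergence of $R_0$ is exactly $\sigma$.

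Finally, a solution of a linear differential equation with polynomial coefficients can be singular only at the finitely many zeros of the leading coefficient. Hence $R_0$ is not D-finite.
\end{proof}

\section{Conclusion}
We have proved Schwerdtfeger's theorem on three-sided prudent polygons and shown in addition that no point $\sigma_N$ is exceptional. The simplification comes from keeping the auxiliary series $E$. Once it is eliminated, as in \eqref{iter}, signs are mixed, and both convergence and non-cancellation have to be extracted from an infinite sum. Before the elimination, the first follows from the inequality $(1-b)e_k\le p_k$ and the second from $1+E>0$.

\end{document}
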